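\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def \R{\mathbb{R}}
\def \grad{\nabla}
\def \e{\mathbf{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}

\title[Transport MFAO with One Illumination]{Multi-Frequency Acousto-Optic Tomography with a Single Illumination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Chung, Hoskins and Schotland \cite{ChuHosSch} states that, in a radiative transport model of acousto-optic tomography, one illumination determines the absorption coefficient and a one-parameter family of illuminations determines the scattering kernel. We give a short, self-contained proof of this theorem, which shows in addition that one fixed illumination determines both coefficients.
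\end{abstract}

\maketitle

\section{Introduction}

An ultrasound wave passing through a scattering medium shifts the frequency of some of the light inside it. Acousto-optic tomography uses boundary observations of this effect to image the medium. Inverse problems of this type have been studied for diffusion models \cite{BalSch} and for transport models \cite{BalChuSch, ChuSch}. We consider the model derived by Hoskins and Schotland \cite{HosSch}, whose inverse problem was treated by Chung, Hoskins and Schotland \cite{ChuHosSch}.

Let $X \subset \R^3$ be a bounded smooth domain, not necessarily convex, with outward normal $\nu$, and let
\[
\Gamma_\pm = \{(x,\theta) \in \partial X \times S^2 : \pm\theta\cdot\nu(x) > 0\}.
\]
The medium has an absorption coefficient $\sigma$ and a scattering kernel $k$. We write
\[
Aw = -\sigma w + A_2 w, \qquad A_2w(x,\theta) = \int_{S^2} k(x,\theta,\theta')w(x,\theta')\,d\theta'.
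\]
An illumination $f$ and an ultrasound wave $\cos(Q\cdot x)$ produce an intensity $u_{00}$ at the source frequency, and a coherence $u_{01}$ between the shifted and unshifted light. These solve the radiative transport equations (RTE)
\begin{equation}\label{System}
\begin{aligned}
\theta\cdot\grad u_{00} &= Au_{00}, & u_{00}|_{\Gamma_-} &= f,\\
\theta\cdot\grad u_{01} &= Au_{01} + a\cos(Q\cdot x)u_{00}, \qquad & u_{01}|_{\Gamma_-} &= 0,
\end{aligned}
\end{equation}
where $a \neq 0$ is a known constant. The model has a third equation, for the shifted intensity, which we do not need. We assume the following two conditions from \cite{ChuHosSch}.

\begin{description}
\item[Regularity condition]
\begin{equation}\label{Regularity}
0 \le \sigma \in C(X), \qquad 0 \le k \in C(X\times S^2\times S^2).
\end{equation}
\item[Absorption condition] For some $c>0$ and all $(x,\theta) \in X \times S^2$,
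\begin{equation}\label{Absorption}
\sigma(x) - \int_{S^2} k(x,\theta,\theta')\,d\theta' > c.
\end{equation}
\end{description}
As in \cite{ChuHosSch}, the spaces in \eqref{Regularity} carry the supremum norm, so the coefficients are bounded. The measurements are given by the map
\[
\mathcal{A}^{01}_{\sigma,k}: \R^3\times L^\infty(\Gamma_-) \to L^\infty(\Gamma_+), \qquad \mathcal{A}^{01}_{\sigma,k}(Q,f) = u_{01}|_{\Gamma_+}.
\]

\begin{theorem}\label{MainTheorem}
There is a source $f \in L^\infty(\Gamma_-)$, depending only on $X$ and satisfying $1 \le f \le 3$, such that the data $\mathcal{A}^{01}_{\sigma,k}(Q,f)$, $Q \in \R^3$, determine both $\sigma$ and $k$ among all pairs satisfying \eqref{Regularity} and \eqref{Absorption}.

In particular, the map $(\sigma,k) \mapsto \mathcal{A}^{01}_{\sigma,k}$ is injective, one source suffices to recover $\sigma$, and the map remains injective when the sources are restricted to any one-parameter family containing $f$, such as $\{f+s : s \ge 0\}$.
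\end{theorem}

The second paragraph gives all the assertions of \cite[Theorem 1.1]{ChuHosSch}. That theorem also assumes $k(x,\theta,\theta') = k(x,-\theta',-\theta)$, which is not needed here.

We make three remarks. First, the argument of \cite{ChuHosSch} pairs $u_{00}$ with an adjoint solution, concentrates both at a small scale $h$, estimates the nine resulting products, and takes a difference quotient at a second scale. It then finds $\sigma$ from logarithms of backscattering signals and from the boundary values of $u_{00}$. The proof below has no adjoint equation and no concentrating sources, and its only quantitative estimate is the one that solves the forward problem. It uses the boundary values of $u_{01}$ alone, and it allows $k$ to vanish.

Second, several ingredients come from earlier work. Separating ballistic from scattered light by its singularities is the method of Choulli and Stefanov \cite{ChoSte}. Internal functionals are obtained by Fourier inversion in $Q$ in \cite{BalSch, ChuHosSch, ChuSch}. The Riemann--Lebesgue lemma is used to suppress scattered light in \cite{ChuHosSch, ChuSch}; there the oscillation is in the illumination, whereas we put it in the ultrasound. Discontinuous illuminations are used to recover $\sigma$ in \cite{AniKovPro, CheKaw}. Summing singular sources over a dense set, to form a single measurement, is a device used for the wave equation by Helin, Lassas and Oksanen \cite{HelLasOks}.

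Third, the proof is constructive, but it reads $k$ from a sequence of jumps whose sizes tend to zero, and we claim no stability for it. The stability estimates of \cite{ChuHosSch} are separate from its main theorem and are not considered here.

The proof runs as follows. In Section 2 we solve the RTE and show that scattered light makes a continuous contribution to $A_2u_{00}$. In Section 3 we let the ultrasound oscillate rapidly across a detected ray, which reveals $u_{00}$ along that ray up to attenuation. In Section 4 this gives $\sigma$ and $A_2u_{00}$, and the jumps of $A_2u_{00}$ give $k$.

\section{RTE Solutions}

Extend $\sigma$ by zero outside $X$, and let $\tau(x,y)$ be its integral along the segment from $x$ to $y$. A \emph{chord} is a connected component of the intersection of $X$ with a directed line. For $(x,\theta) \in (X\times S^2)\cup\Gamma_+$, set
\[
\ell(x,\theta) = \inf\{t>0 : x-t\theta \notin X\}, \qquad E(x,\theta) = e^{-\tau(x,\,x-\ell(x,\theta)\theta)}.
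\]
Since $X$ is open, $\ell$ is lower semicontinuous on $X \times S^2$. For bounded Borel functions $f$ on $\partial X\times S^2$ and $w$ on $X\times S^2$, define
\begin{align*}
Jf(x,\theta) &= E(x,\theta)\,f(x-\ell(x,\theta)\theta,\theta),\\
T^{-1}w(x,\theta) &= \int_0^{\ell(x,\theta)} e^{-\tau(x,x-t\theta)}w(x-t\theta,\theta)\,dt,
\end{align*}
and let $K = T^{-1}A_2$. From now on we write $u$ for $u_{00}$. We recall the standard collision expansion.

\begin{prop}\label{Collision}
The operator $K$ has norm less than $1$ for the supremum norm, and the solutions of \eqref{System} are
\begin{equation}\label{Expansion}
u = \sum_{m\ge0}K^mJf, \qquad u_{01} = a\sum_{m\ge0}K^mT^{-1}\big(\cos(Q\cdot x)\,u\big).
\end{equation}
\end{prop}

\begin{proof}
If $|w|\le1$, then $|A_2w|\le\sigma$ by \eqref{Absorption}, so
\[
|Kw| \le T^{-1}\sigma = 1-E \le 1-e^{-\|\sigma\|_\infty\diam X}.
\]
The same bound holds in $L^\infty$. By integration along chords, the problem $\theta\cdot\grad w = Aw+S$, $w|_{\Gamma_-}=f$, is equivalent to $w = Jf+T^{-1}S+Kw$. Its unique bounded solution is therefore given by the Neumann series.
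\end{proof}

We always use the representatives \eqref{Expansion}, which are defined at every point of $(X\times S^2)\cup\Gamma_+$. At each such point $u_{01}$ is continuous in $Q$.

The next lemma is a form of the familiar smoothing effect of scattering.

\begin{lemma}\label{Continuity}
\textup{(i)} For each $x_0\in X$, the function $E$ is continuous at $(x_0,\omega)$ for almost every $\omega\in S^2$.

\textup{(ii)} For each bounded Borel function $w$, the function $A_2Kw$ is continuous on $X\times S^2$.
\end{lemma}

\begin{proof}
Apply Sard's theorem to the map $y\mapsto (x_0-y)/|x_0-y|$ from $\partial X$ to $S^2$. It shows that for almost every $\omega$ the ray $x_0-t\omega$ meets $\partial X$ transversally, and so leaves $\overline X$ immediately after $t=\ell(x_0,\omega)$. At such a point $(x_0,\omega)$, the function $\ell$ is upper as well as lower semicontinuous. Thus $\ell$ and $E$ are continuous there, which proves (i).

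For (ii), polar coordinates $z=x-t\omega$ give
\[
A_2Kw(x,\theta) = \int_X \frac{G(x,\theta,z)}{|x-z|^2}\,dz,
\]
where, with $\omega=(x-z)/|x-z|$,
\[
G(x,\theta,z) = \mathbf{1}_{\{|x-z|<\ell(x,\omega)\}}\,k(x,\theta,\omega)\,e^{-\tau(x,z)}A_2w(z,\omega).
\]
Here $A_2w(z,\omega)$ is continuous in $\omega$ because $k$ is, and $|x-z|\ne\ell(x,\omega)$ because $z\notin\partial X$. Fix $(x_0,\theta_0)$. By the first paragraph, $G(\cdot,\cdot,z)$ is continuous at $(x_0,\theta_0)$ for almost every $z \in X$. Since $G$ is bounded and $x\mapsto|x-\cdot\,|^{-2}$ is continuous into $L^1(X)$, dominated convergence gives (ii).
\end{proof}

\section{Internal Functional}

Suppose $x$ lies on a chord with direction $\theta$, entry point $y_-$ and exit point $y$. Our internal functional is the intensity at $x$, attenuated to the exit point:
\[
H(x,\theta) = e^{-\tau(x,y)}u(x,\theta).
\]
Multiplying $u=Jf+Ku$ by $e^{-\tau(x,y)}$, we find that along the chord
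\begin{equation}\label{HFormula}
H(y_-+s\theta,\theta) = e^{-\tau(y_-,y)}f(y_-,\theta) + \int_0^s e^{-\tau(y_-+r\theta,\,y)}A_2u(y_-+r\theta,\theta)\,dr.
\end{equation}
In particular, $H$ is continuous along each chord. Below, ``almost every line'' means almost every line with direction $\theta$, for almost every $\theta$.

\begin{prop}\label{Functional}
For any bounded Borel source $f$, the data $\mathcal{A}^{01}_{\sigma,k}(Q,f)$, $Q\in\R^3$, determine $H$ on every chord of almost every line.
\end{prop}

\begin{proof}
Let $(y,\theta)\in\Gamma_+$, with the vectors $y$ and $\theta$ linearly independent. Choose $P\in\R^3$ with $P\cdot\theta=0$ and $P\cdot y=2\pi$. Fix $Q$, and for integers $j \ge 0$ let
\[
w_j = T^{-1}\big(\cos((Q+jP)\cdot x)\,u\big).
\]
On the chord ending at $(y,\theta)$ we have $P\cdot x=2\pi$, so $w_j(y,\theta)=w_0(y,\theta)$ for every $j$.

On the other hand, if $P\cdot\theta'\ne0$, then $w_j(x,\theta')\to0$ for every $x \in X$, by the Riemann--Lebesgue lemma applied to the integral defining $T^{-1}$. This covers almost every $\theta'$, and the $w_j$ are uniformly bounded. By dominated convergence, $A_2w_j\to0$ at every point, and then $K^mw_j\to0$ at every point for each $m\ge1$. Since $\|K\|<1$, we may pass to the limit term by term in \eqref{Expansion}. Only the term $m=0$ survives:
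\begin{equation}\label{Limit}
\lim_{j\to\infty}\mathcal{A}^{01}_{\sigma,k}(Q+jP,f)(y,\theta) = a\int_0^{\ell(y,\theta)}\cos(Q\cdot y-t\,Q\cdot\theta)\,H(y-t\theta,\theta)\,dt.
\end{equation}
We can prescribe $Q\cdot y$ and $Q\cdot\theta$ independently. Taking $Q\cdot y=0$ and $Q \cdot y=\pi/2$, we obtain the Fourier transform of $H$ along the chord, and hence $H$ on the chord.

It remains to account for null sets, since the data are elements of $L^\infty(\Gamma_+)$. If two pairs of coefficients have the same data, their functions $u_{01}$ agree outside a single null set $N\subset\Gamma_+$ for all rational $Q$, and therefore for all $Q$ by continuity. The orthogonal projection $\partial X\to\theta^\perp$ has Jacobian $|\theta\cdot\nu|$. By the area formula, almost every line is thus nowhere tangent to $\partial X$ and has no exit point in $N$. Almost every line also misses the origin. The argument above applies to every chord of such a line.
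\end{proof}

\section{Reconstruction}

\subsection{The Absorption Coefficient}
For this step any source without zeros will do, for instance $f=1$.

\begin{lemma}\label{Sigma}
If $f$ vanishes nowhere, then the data $\mathcal{A}^{01}_{\sigma,k}(Q,f)$, $Q\in\R^3$, determine $\sigma$, and they determine $A_2u$ almost everywhere on $X\times S^2$.
\end{lemma}

\begin{proof}
By Proposition \ref{Functional}, we know the left side of \eqref{HFormula} on every chord of almost every line. Letting $s\to0$ gives $\tau(y_-,y)$. Summing over chords gives the integral of $\sigma$ over almost every line. The identity
\[
\hat\sigma(\xi) = \int_{\theta^\perp}e^{-i\xi\cdot z}\int_\R\sigma(z+t\theta)\,dt\,dz, \qquad \xi\perp\theta,
\]
then gives the continuous function $\hat\sigma$ on a dense set, which determines $\sigma$. Now $\tau$ is known, and differentiating \eqref{HFormula} in $s$ gives $A_2u=e^{\tau(x,y)}\,\theta\cdot\grad H$ almost everywhere.
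\end{proof}

\subsection{Jump Sources}
To find $k$ at a point $p$, we give each incoming ray a sign, according to the side on which it passes the vertical line through $p$. As $x$ crosses that line, the signs of the rays through $x$ are reversed, and $A_2u$ jumps. We build one such jump into the source for each point of a dense sequence.

Let $\e_1,\e_2,\e_3$ be the standard basis of $\R^3$, and let $B$ be the closed unit ball of the real space $C(S^2)$. Choose a dense sequence $(p_n,\varphi_n)_{n\ge1}$ in $X\times B$ such that the numbers $p_n\cdot\e_2$ are distinct. To do so, pick the $n$th term from the $n$th member of a countable base of nonempty open sets, with $p_n$ outside the finitely many planes already used. Define
\begin{equation}\label{Source}
\chi_n(x,\theta)=\sgn\det(x-p_n,\theta,\e_3), \qquad f(x,\theta)=2+\sum_{n\ge1}2^{-n}\varphi_n(\theta)\chi_n(x,\theta).
\end{equation}
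Then $1\le f\le3$. Let $L_n$ be the line $p_n+\R\e_3$.

\begin{lemma}\label{Jump}
For the source \eqref{Source}, the function $A_2u$ is continuous at every $(x,\theta) \in X \times S^2$ with $x\notin\bigcup_mL_m$. Moreover, for all $n$ and $\theta$,
\begin{equation}\label{JumpFormula}
\lim_{\varepsilon\to0^+}\big[A_2u(p_n+\varepsilon\e_1,\theta)-A_2u(p_n-\varepsilon\e_1,\theta)\big] = 2^{1-n}F(p_n,\theta,\varphi_n),
\end{equation}
where
\[
F(x,\theta,\varphi)=\int_{S^2}k(x,\theta,\theta')E(x,\theta')\sgn(\theta'\cdot\e_2)\,\varphi(\theta')\,d\theta'.
\]
\end{lemma}

\begin{proof}
Since $\chi_m(x-t\theta,\theta)=\chi_m(x,\theta)$, we have $Jf=Ef$, with $f$ given inside $X$ by the same formula \eqref{Source}. Applying $A_2$ to $u=Jf+Ku$ yields
\[
A_2u = 2A_2E+A_2Ku+\sum_{m\ge1}2^{-m}A_2(E\varphi_m\chi_m),
\]
and the series converges uniformly. The first two terms are continuous, by Lemma \ref{Continuity} and dominated convergence. If $x\notin L_m$, then $\det(x-p_m,\theta',\e_3)$ vanishes only for $\theta'$ on a great circle, so $\chi_m$ is continuous at $(x,\theta')$ for almost every $\theta'$. Hence $A_2(E\varphi_m\chi_m)$ is continuous at $(x,\theta)$, again by Lemma \ref{Continuity}(i) and dominated convergence. This proves the first claim.

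The point $p_n$ lies on no $L_m$ with $m\ne n$, so only the term $m=n$ contributes to the limit in \eqref{JumpFormula}. We have $\chi_n(p_n\pm\varepsilon\e_1,\theta')=\pm\sgn(\theta'\cdot\e_2)$, and therefore
\[
A_2(E\varphi_n\chi_n)(p_n\pm\varepsilon\e_1,\theta)\to\pm F(p_n,\theta,\varphi_n) \quad \text{as } \varepsilon \to 0^+. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{MainTheorem}}
Take $f$ as in \eqref{Source}. By Lemma \ref{Sigma}, the data determine $\sigma$, and hence $E$. They also determine $A_2u$ almost everywhere. Sets of full measure are dense, so by Lemma \ref{Jump} they determine $A_2u(x,\theta)$ whenever $x\notin\bigcup_mL_m$. This includes the points $x=p_n\pm\varepsilon\e_1$ for all small $\varepsilon>0$, because the numbers $p_m\cdot\e_2$ are distinct. Thus \eqref{JumpFormula} gives $F(p_n,\theta,\varphi_n)$ for all $n$ and $\theta$.

By Lemma \ref{Continuity}(i) and dominated convergence, $F(x,\theta,\varphi)$ is continuous in $(x,\varphi)$. By density it is therefore known for all $x\in X$, $\theta\in S^2$ and $\varphi\in B$. A bounded function on $S^2$ is determined almost everywhere by its integrals against continuous functions. So for each $(x,\theta)$ we know
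\[
k(x,\theta,\theta')E(x,\theta')\sgn(\theta'\cdot\e_2)
\]
for almost every $\theta'$. Since $E$ is known and positive and $k$ is continuous, this determines $k$. \qed

\end{document}
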